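\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\SLtwoC}{\mathrm{SL}(2,{\mathbf C})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ \ }

\begin{document}

\title{A short proof of the generalized McShane identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Wong and Zhang extended McShane's identity to the irreducible
representations of the free group of rank two into $\SLtwoC$ which
satisfy Bowditch's Q-conditions. We give a short, self-contained proof
of their theorem, absolute convergence included. The identity is the
limit of a finite product formula over Farey intervals. One elementary
inequality drives both the growth of the traces and the passage to the
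limit.
\end{abstract}

\maketitle

\section{{\bf Introduction}}\label{s:intro}

The lengths $l(\gamma)$ of the simple closed geodesics on a complete
hyperbolic once-punctured torus of finite area satisfy
\begin{equation}\label{eq:mcshane}
\sum_{\gamma}\frac{1}{1+e^{l(\gamma)}}=\frac12 ,
\end{equation}
as McShane discovered in \cite{mcshane-thesis}. Versions for other
cusped surfaces, for surfaces with geodesic boundary and for
cone-surfaces are due respectively to McShane \cite{mcshane98},
Mirzakhani \cite{mirzakhani}, and Tan, Wong and Zhang \cite{twz-cone}.

Bowditch \cite{bow96} derived (\ref{eq:mcshane}) from the trace
relations on the Farey tree. In \cite{bow98} he carried it over to
type-preserving representations into $\SLtwoC$, under two conditions
on traces now called the BQ-conditions. Tan, Wong and Zhang \cite{twz}
then found the identity which holds under these conditions for any
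commutator trace other than $2$. This is their first main theorem,
stated below as Theorem \ref{thm:main}, and our purpose is to give a
simpler proof of it.

The proof in \cite{twz} has two parts. For convergence, it shows that
the curves of small trace form a connected set, analyzes descending
rays, builds a finite attracting subtree, and estimates the growth on
each type of complementary branch; see \cite{survey} for a recent
account of this method. For the value of the sum, it uses an edge
weight made of a logarithm and two square roots, proves a uniform error
estimate for that weight, and keeps track of multiples of $2\pi i$.
Later, Hu, Tan and Zhang \cite{htz} used rational weights to prove a
related additive identity, quoting \cite{bow98,twz} for convergence.
For real traces there are other elementary proofs, by Hines
\cite{hines} of (\ref{eq:mcshane}) and by O'Sullivan \cite{osullivan}
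of the identity of \cite{htz}.

We work throughout with the standard subdivision of the circle into
Farey intervals, which does not depend on the representation, and with
Bowditch's original weight $t=z/xy$. The weights of an interval and of
its child are related by $x^2t'(1-t)=1$, so that
\[
|1-t|>\tfrac12\quad\Longrightarrow\quad |t'|<2|x|^{-2}.
\]
We show that the hypothesis of this implication fails only finitely
often. The growth of the traces then follows by one induction, with no
connectedness theorem, attracting subtree or decomposition into
branches. The conclusion of the implication is exactly the bound needed
to apply dominated convergence to a finite product of the factors
$1+(e^\nu-1)t$. Thus no error estimate is needed, and no logarithm of
a weight is ever taken.

Several ingredients come from earlier work. The weight $t$, the idea of
telescoping it over the tree, and the comparison of traces with word
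length are Bowditch's \cite{bow96,bow98}. Lemma \ref{lem:fan} is
essentially \cite[Lemmas 3.9, 3.10]{twz}, and the proof of Proposition
\ref{prop:bad} reworks the ideas of \cite[Lemmas 3.2, 3.4]{bow98} and
\cite[Lemma 3.11]{twz}. The factor $1+(e^\nu-1)t$ is the numerator in
the edge weight of \cite{twz}, and Lemma \ref{lem:product} is a
rational form of the addition rules in \cite[Proposition 4.2]{twz}. The
displayed implication is also the elementary step in Worpitzky's
theorem on continued fractions. All of these ingredients are proved
below in the form in which we use them. We assume only the classical
description of simple curves by slopes and the trace identities in
$\SLtwoC$.

The theorem is stated in \S\ref{s:notation}. Convergence is proved in
\S\ref{s:markoff}, and the sum is evaluated in \S\ref{s:proof}.

\section{{\bf Notation and statement of the theorem}}\label{s:notation}

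\head{Curves and traces.}
Let $\Gamma=\langle a,b\rangle$ be the fundamental group of the
once-punctured torus. Write $\Omega$ for the set of free homotopy
classes of unoriented simple closed curves which are neither trivial
nor peripheral. Given $\rho:\Gamma\to\SLtwoC$, put
\[
\tau=\tr\rho(aba^{-1}b^{-1}),\qquad \mu=\tau+2,
\]
and fix $\nu\in{\mathbf C}$ with $2\cosh\nu=-\tau$. Elements of
$\Omega$ are denoted by $X,Y,Z,W$, and the traces of their images under
$\rho$ by the matching lower case letters $x,y,z,w$.

\head{The BQ-conditions.}
These are the following two requirements on $\rho$:
\begin{itemize}
\item[(BQ1)] $x\notin[-2,2]$ for every $X\in\Omega$;
\item[(BQ2)] the set of $X\in\Omega$ with $|x|\le2$ is finite.
\end{itemize}
We call $X$ {\it small} if $|x|\le 2$, and {\it large} otherwise.

\head{The functions $h$ and $\hh$.}
For $x\notin[-2,2]$, let $\lambda=\lambda(x)$ be the solution of
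$\lambda+\lambda^{-1}=x$ with $|\lambda|>1$. Thus $|x|<2|\lambda|$,
and $\lambda^2=e^{l(x)}$, where $l(x)=2\cosh^{-1}(x/2)$ is the complex
length. Set
\[
h(x)=\frac1{1+e^{l(x)}}=\frac1{x\lambda},\qquad
\hh(x)=\log\frac{e^{\nu}+e^{l(x)}}{e^{-\nu}+e^{l(x)}},
\]
with the principal branch of the logarithm. Since
$(e^\nu+\lambda^2)(e^{-\nu}+\lambda^2)=\lambda^2(x^2-\mu)$, the number
$\hh(x)$ is defined whenever $x^2\ne\mu$, and then
\begin{equation}\label{eq:exp}
e^{\hh(x)}=\frac{(e^\nu+\lambda^2)^2}{\lambda^2(x^2-\mu)}
=\frac{(1+\kappa h(x))^2}{1-\mu/x^2},
\qquad\text{where }\ \kappa=e^\nu-1 .
\end{equation}
As $|h(x)|<2|x|^{-2}$, we have $\hh(x)=O(|x|^{-2})$ when
$|x|\to\infty$.

\begin{thm}[Tan--Wong--Zhang {\cite[Theorem 2.2]{twz}}]\label{thm:main}
If $\rho:\Gamma\to\SLtwoC$ satisfies the BQ-conditions and $\tau\ne2$,
then every term of the series below is defined, the series converges
absolutely, and
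\[
\sum_{X\in\Omega}\hh(x)=\nu \mod 2\pi i .
\]
\end{thm}

From now on $\rho$ satisfies the hypotheses of the theorem. In
particular $\mu\ne4$, and $x\neq0$ for all $X\in\Omega$.

\section{{\bf Generalized Markoff maps}}\label{s:markoff}

\head{The trace relations.}
We recall the classical facts that we need; see \cite{bow98,goldman}.
Slope identifies $\Omega$ with ${\mathbf Q}\cup\{\infty\}$. Reduced
fractions $p/q$ and $r/s$ are {\it neighbors} if $|ps-qr|=1$. Two
neighbors $X,Y$ are represented by a free basis $g_1,g_2$ of $\Gamma$,
and they have exactly two common neighbors $Z,W$, represented by
$g_1g_2^{\pm1}$. The commutator of every free basis has trace $\tau$.
So the trace identities give $z+w=xy$ and $x^2+y^2+z^2-xyz=\mu$, that
is,
\begin{equation}\label{eq:markoff}
z+w=xy,\qquad zw=x^2+y^2-\mu .
\end{equation}
A function $X\mapsto x$ obeying these relations is called a
$\mu$-Markoff map.

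\head{Farey intervals.}
Cut the circle ${\mathbf R}\cup\{\infty\}$ into
$[\frac{-1}0,\frac01]$ and $[\frac01,\frac10]$, the two {\it intervals
of generation} $0$. An interval $[\frac pq,\frac rs]$ of generation $n$
is cut at its {\it mediant} $\frac{p+r}{q+s}$ into two {\it children}
of generation $n+1$. The word ``interval'' will refer only to these.
The {\it pivot} of a child is the endpoint which it shares with its
parent.

Let ${\mathcal I}_n$ be the set of intervals of generation $n$, and
$\Omega_n$ the set of their endpoints. The finite sets $\Omega_n$
increase to $\Omega$. Each $X\in\Omega_n$ is an endpoint of exactly two
members of ${\mathcal I}_n$, hence the pivot of exactly two members of
${\mathcal I}_{n+1}$.

The endpoints $X,Y$ of an interval $I$ are neighbors. Their common
neighbors are the mediant $W$ and a point $Z\notin I$, the {\it outer
point} of $I$. We keep these letters for these roles. Putting
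$\|p/q\|=|p|+|q|$, we have $\|W\|=\|X\|+\|Y\|$.

\head{The weight of an interval.}
Define $t(I)=z/(xy)$. Writing $t=t(I)$, we obtain from
(\ref{eq:markoff})
\begin{equation}\label{eq:weight}
1-t=\frac{w}{xy},\qquad \mu=x^2+y^2-t(1-t)\,x^2y^2 .
\end{equation}
The child $I'$ of $I$ with pivot $X$ has endpoints $X,W$ and outer
point $Y$. Hence $t(I')=y/(xw)$, and
\begin{equation}\label{eq:child}
x^2\,t(I')\,\big(1-t(I)\big)=1 .
\end{equation}
Call $I$ {\it good} if $|1-t(I)|>\frac12$, or equivalently
$|w|>\frac12|xy|$, and {\it bad} otherwise. By (\ref{eq:child}),
\begin{equation}\label{eq:key}
|t(I')|<2|x|^{-2}\qquad
\text{if $I'$ has pivot $X$ and its parent is good.}
\end{equation}

\head{Results.}
The aim of this section is to prove two propositions.

\begin{prop}\label{prop:bad}
There are only finitely many bad intervals.
\end{prop}

\begin{prop}\label{prop:sum}
The series $\sum_{X\in\Omega}|x|^{-2}$ converges.
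\end{prop}

We first look at the intervals with a given endpoint.

\begin{lem}\label{lem:fan}
Fix $X\in\Omega$. Then $x^2\ne\mu$. As $I$ runs through the intervals
with endpoint $X$ and the generation tends to infinity,
\[
w/y\to\lambda(x)\qquad\text{and}\qquad t(I)\to h(x).
\]
Only finitely many of these intervals are bad.
\end{lem}

\begin{proof}
List the neighbors of $X$ as $(Y_n)_{n\in{\mathbf Z}}$, so that the
common neighbors of $X$ and $Y_n$ are $Y_{n-1}$ and $Y_{n+1}$. Then
$y_{n-1}+y_{n+1}=xy_n$, so $y_n=A\lambda^n+B\lambda^{-n}$ for some
constants $A,B$. Neither constant vanishes, since otherwise $y_n$ would
tend to $0$ in one direction, contrary to (BQ2). Therefore
\[
x^2-\mu=xy_0y_1-y_0^2-y_1^2=AB(\lambda-\lambda^{-1})^2\ne0 .
\]
The intervals with endpoint $X$ form two nested sequences, one on each
side of $X$. Along one of them $(Y,W)=(Y_n,Y_{n+1})$ with
$n\to+\infty$, and along the other $(Y,W)=(Y_n,Y_{n-1})$ with
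$n\to-\infty$. In both cases $w/y\to\lambda$. Thus
$1-t(I)\to\lambda/x=1-h(x)$, and $|\lambda/x|>\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
By (BQ2) and Lemma \ref{lem:fan}, there is an $N$ such that every bad
interval of generation at least $N$ has two large endpoints. By
(\ref{eq:key}), an interval with a large pivot and a good parent has
$|t|<\frac12$, and so is good. Hence a bad interval of generation
greater than $N$ has a bad parent. If there were infinitely many bad
intervals, K\"onig's lemma would therefore give a chain of bad
intervals
\[
I_N\supset I_{N+1}\supset\cdots,\qquad I_n\in{\mathcal I}_n .
\]
We show that such a chain forces $\mu=4$. Write $t_n=t(I_n)$.

Let $P_n$ be the product of the traces at the two endpoints and the
mediant of $I_n$. These three points are also the two endpoints and the
outer point of $I_{n+1}$. In particular each is an endpoint of $I_n$ or
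$I_{n+1}$, so $|P_n|>8$. Moreover, for $n>N$,
\[
u_n:=\frac{P_{n-1}}{P_n}=\frac{t_n}{1-t_n},\qquad\text{so}\qquad
|1+u_n|=\frac1{|1-t_n|}\ge2 .
\]
It follows that $|u_n|\ge1$. So $|P_n|$ decreases to a positive limit,
and $|u_n|\to1$. By the parallelogram law
$|1-u_n|^2\le2|u_n|^2-2\to0$. Thus $u_n\to1$, which means that
$t_n\to\frac12$.

Let $X_n$ be the pivot of $I_n$. By (\ref{eq:child}), $x_n^2\to4$. Both
$X_n$ and $X_{n+1}$ are endpoints of $I_n$. They are distinct for
infinitely many $n$, because no point is an endpoint of infinitely many
bad intervals. Letting $n\to\infty$ through these values in
(\ref{eq:weight}), we get
\[
\mu=x_n^2+x_{n+1}^2-t_n(1-t_n)\,x_n^2x_{n+1}^2\longrightarrow 4+4-4=4,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Put $m(X)=|x|/2$ if $X$ is large, and $m(X)=|\lambda(x)|^{1/2}$ if $X$
is small. Then $m>1$ everywhere. We claim that all but finitely many
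intervals satisfy
\begin{equation}\label{eq:super}
m(W)\ge m(X)\,m(Y).
\end{equation}
If $X$ and $Y$ are large and the interval is good, then $|w|>2$ and
(\ref{eq:super}) is just $|w|\ge\frac12|xy|$. By Proposition
\ref{prop:bad}, it remains to consider the intervals which end at one
of the finitely many small points $X$. For all but finitely many of
them $Y$ and $W$ are large, and by Lemma \ref{lem:fan}
\[
m(W)/m(Y)=|w/y|\to|\lambda(x)|>m(X).
\]
This proves the claim.

Choose $N$ so that (\ref{eq:super}) holds in all generations $n\ge N$.
Choose $c>1$ so that $m(X)\ge c^{\|X\|}$ on the finite set $\Omega_N$.
Since $\|W\|=\|X\|+\|Y\|$, this inequality passes from $\Omega_n$ to
$\Omega_{n+1}$ for every $n\ge N$, so it holds on $\Omega$. Hence
\[
\sum_{X\ \mathrm{large}}|x|^{-2}\le
\sum_{(p,q)\in{\mathbf Z}^2}c^{-2(|p|+|q|)}<\infty ,
\]
and the small points contribute finitely many further terms.
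\end{proof}

\section{{\bf Proof of Theorem \ref{thm:main}}}\label{s:proof}

\head{A finite product formula.}
Recall that $\kappa=e^\nu-1$ and $\mu=2-e^\nu-e^{-\nu}$. Thus
\begin{equation}\label{eq:kappa}
\kappa^2=-\mu e^\nu=-\mu(1+\kappa).
\end{equation}

\begin{lem}\label{lem:product}
For every $n\ge0$,
\[
\prod_{I\in{\mathcal I}_n}\big(1+\kappa\,t(I)\big)
=e^\nu\prod_{X\in\Omega_n}\Big(1-\frac{\mu}{x^2}\Big).
\]
\end{lem}

\begin{proof}
The two intervals of generation $0$ have the same endpoints $X,Y$, and
their weights are of the form $t$ and $1-t$. By (\ref{eq:weight}) and
(\ref{eq:kappa}),
\begin{align*}
(1+\kappa t)\big(1+\kappa(1-t)\big)
&=e^\nu+\kappa^2t(1-t)
=e^\nu\Big(1-\mu\,\frac{x^2+y^2-\mu}{x^2y^2}\Big)\\
&=e^\nu\Big(1-\frac\mu{x^2}\Big)\Big(1-\frac\mu{y^2}\Big).
\end{align*}
This is the case $n=0$. Now take any interval, with weight $t$. Its
children have weights $t'=y/(xw)$ and $t''=x/(yw)$, so
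\begin{equation}\label{eq:children}
t't''=\frac1{w^2},\qquad
t'+t''=\frac{zw+\mu}{xyw}=t+\frac{\mu(1-t)}{w^2}.
\end{equation}
Using $\kappa^2+\kappa\mu=-\mu$, we find
\[
(1+\kappa t')(1+\kappa t'')
=1+\kappa t+\frac{\kappa\mu(1-t)+\kappa^2}{w^2}
=(1+\kappa t)\Big(1-\frac\mu{w^2}\Big).
\]
The points of $\Omega_{n+1}\setminus\Omega_n$ are the mediants of the
members of ${\mathcal I}_n$, one for each. The lemma follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every term $\hh(x)$ is defined, by Lemma \ref{lem:fan}. The series
converges absolutely, by Proposition \ref{prop:sum} and the bound
$\hh(x)=O(|x|^{-2})$.

For $X\in\Omega_n$, let $t_n^-(X)$ and $t_n^+(X)$ be the weights of the
two members of ${\mathcal I}_{n+1}$ with pivot $X$. For
$X\notin\Omega_n$, put $t_n^\pm(X)=0$. Grouping the intervals by their
pivots, Lemma \ref{lem:product} reads
\begin{equation}\label{eq:grouped}
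\prod_{X\in\Omega}\big(1+\kappa t_n^-(X)\big)\big(1+\kappa t_n^+(X)\big)
=e^\nu\prod_{X\in\Omega_{n+1}}\Big(1-\frac{\mu}{x^2}\Big).
\end{equation}
For each $X$ we have $t_n^\pm(X)\to h(x)$, by Lemma \ref{lem:fan}. For
large $n$ all members of ${\mathcal I}_n$ are good, by Proposition
\ref{prop:bad}, and then (\ref{eq:key}) gives
$|t_n^\pm(X)|\le2|x|^{-2}$ for all $X$ at once. This bound is summable,
so by dominated convergence
\begin{equation}\label{eq:lone}
\sum_{X\in\Omega}\big|t_n^\pm(X)-h(x)\big|\longrightarrow0 .
\end{equation}
If $|\alpha_i|,|\beta_i|\le b_i$ and $\sum b_i<\infty$, then changing
one factor at a time shows that
\[
\Big|\prod(1+\alpha_i)-\prod(1+\beta_i)\Big|
\le e^{\sum b_i}\sum|\alpha_i-\beta_i| .
\]
We may therefore let $n\to\infty$ in (\ref{eq:grouped}), and obtain
\[
\prod_{X\in\Omega}\big(1+\kappa h(x)\big)^2
=e^\nu\prod_{X\in\Omega}\Big(1-\frac{\mu}{x^2}\Big).
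\]
The product on the right converges absolutely and has no zero factor,
so it is nonzero. Dividing by it and using (\ref{eq:exp}), we conclude
that $\exp\sum_{X\in\Omega}\hh(x)=e^\nu$.
\end{proof}

\noindent{\it Remark.}\ \ For $\tau=-2$ the theorem is trivial, and its
place is taken by Bowditch's identity \cite[Theorem 3]{bow98}. The
argument above gives this as well. When $\mu=0$, formula
(\ref{eq:children}) says that $t'+t''=t$, so the weights in each
generation add up to $1$. Then (\ref{eq:lone}) yields
$\sum_{X\in\Omega}h(x)=\frac12$, which contains (\ref{eq:mcshane}).

\end{document}
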